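\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Ccal{{\mathcal C}}
\def\Lcal{{\mathcal L}}
\def\Ocal{{\mathcal O}}
\def\vt{\vartheta}
\def\SX{{\rm Sing}(\Xi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Tangent Theta Divisors and the Schottky Problem]
{Tangent Theta Divisors and the Schottky Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto and van der Geer conjectured that Jacobians are characterized,
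among simple principally polarized abelian varieties $(B,\Xi)$ of dimension
$g$, by the size of the locus $N_k(B,\Xi)$ of translates that touch $\Xi$
along a $k$-dimensional variety. We show that the conjecture is false: the
intermediate Jacobian of a very general cubic threefold is a counterexample
with $k=1$. On the other hand we prove it for all $k\geq 2$ and
$g\geq 2k+5$. For $k=1$ we prove it if $g\geq 5$ and $\Xi$ has an ordinary
double point, and also if $g\geq 30$ and $B$ is Hodge general. One of the
tools is a sharp lower bound for the dimension of the singular locus of a
theta divisor that contains a sum of two subvarieties.
\end{abstract}

\maketitle

\begin{section}{Introduction}\label{sec:intro}

Since the work of Andreotti and Mayer \cite{AM} one has tried to recognize
Jacobians by the singularities of their theta divisors. Mumford
\cite{Mumford} saw that at the boundary of the moduli space singularities turn
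into tangencies. Let $(B,\Xi)$ be a complex principally polarized abelian
variety of dimension $g$. A point $b\in B$ defines an extension of $B$ by
$\GG_m$, and the theta divisor of this extension is singular above the points
where $\Xi$ touches its translate $\Xi_b=\Xi+b$. Ciliberto and van der Geer
\cite{CvdG} therefore introduced the locus $N_k(B,\Xi)$, the closure of the
set of $b\neq 0$ for which this contact takes place along a variety of
dimension at least $k$. They showed that
\begin{equation}\label{eq:CvdG}
\dim N_k(B,\Xi)\leq g-k-1
\end{equation}
if $B$ is simple and $\dim \SX<k$, and that Jacobians attain this bound. The
second of the two main conjectures of their paper proposes equality in
\eqref{eq:CvdG} as a solution of the Schottky problem.

\begin{conjecture}[\cite{CvdG}, Conjectures 1.2 and 14.1]\label{conj}
Let $k\geq 1$ and let $(B,\Xi)$ be simple of dimension $g$ with
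$\dim \SX<k$. Then $N_k(B,\Xi)$ has an irreducible component of codimension
$k+1$ in $B$ exactly in the following cases:
\begin{itemize}
\item[(i)] $k=g-2$ and $(B,\Xi)$ is a hyperelliptic Jacobian;
\item[(ii)] $k=g-3$ and $(B,\Xi)$ is a Jacobian.
\end{itemize}
\end{conjecture}

Our first result is that this list is incomplete.

\begin{theorem}\label{th:cubic}
Let $(B,\Xi)$ be the intermediate Jacobian of a very general cubic threefold.
Then $B$ is simple, $\dim\SX=0$, and $N_1(B,\Xi)$ has an irreducible component
of codimension $2$. Thus Conjecture \ref{conj} fails for $g=5$ and $k=1$.
\end{theorem}

The component consists of the differences of incident lines on the cubic.
Most of this paper is devoted to showing that such exceptions disappear when
$g$ is large with respect to $k$. For $k\geq 2$ we improve
\eqref{eq:CvdG} by an amount that grows linearly with $g$.

\begin{theorem}\label{th:main}
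Let $k\geq 2$ and let $(B,\Xi)$ be simple of dimension $g\geq k+2$ with
$\dim\SX<k$. Then
$$
\dim N_k(B,\Xi)\leq \min\Big\{\frac{g+k-1}{2},\ \frac{2g-k+1}{3}\Big\}.
$$
In particular Conjecture \ref{conj} holds for all $k\geq 2$ and
$g\geq 2k+5$, and also for $k=2$ and $g=8$.
\end{theorem}

The case $k=1$ needs other methods. We call $B$ \emph{Hodge general} if its
Hodge group is the full symplectic group. Such a $B$ is simple.

\begin{theorem}\label{th:one}
Let $(B,\Xi)$ be simple of dimension $g$ with $\SX$ finite. Assume that one of
the following holds:
\begin{itemize}
\item[(i)] $g\geq 5$ and $\Xi$ has at least one ordinary double point;
\item[(ii)] $g\geq 30$ and $B$ is Hodge general.
\end{itemize}
Then $N_1(B,\Xi)$ has no component of codimension $2$, as Conjecture
\ref{conj} predicts.
\end{theorem}

Theorem \ref{th:main} rests on two facts. The first is that a
positive-dimensional component $Z$ of $N_k(B,\Xi)$ produces a cycle $X$ of
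dimension $k-1$ in $\SX$, with $X-Z\subset \Xi$, whose class is proportional
to a power of the class $\theta$ of $\Xi$. The second is the following
inequality, which holds on every principally polarized abelian variety.

\begin{theorem}\label{th:sum}
Let $X=\sum a_iX_i$ be a non-zero effective cycle of dimension $n$ on $B$ whose
class is proportional to $\theta^{g-n}$. Let $Y$ be an irreducible subvariety
of dimension $m$ such that $X_i+Y\subseteq\Xi$ for all $i$. If $e=g-n-m$
satisfies $1\leq e\leq n$, then
$$
\dim \SX\geq m-2e.
$$
\end{theorem}

Equality holds, with $e=1$, for the decomposition $\Xi=C+W_{g-2}$ on the
Jacobian of a non-hyperelliptic curve $C$. It also holds for a cubic threefold,
where $\Xi$ is the difference of two copies of the Fano surface. Sums that fill
up $\Xi$ have been studied by Schreieder \cite{Sch}, who proved that a curve
summand characterizes Jacobians. The sums that we meet do not fill up $\Xi$.

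We do not obtain a complete classification. The case $k=g-2$ of the
conjecture follows from the recent characterization of hyperelliptic Jacobians
by Meng--Popa \cite{MP} and Huang--Jiang \cite{HJ}, which uses work of Chen
\cite{Chen}; see Corollary \ref{cor:hyp}. Apart from $(g,k)=(8,2)$, our
methods do not decide the cases with $k\geq2$ and $k+3\leq g\leq 2k+4$. These
include the case of non-hyperelliptic Jacobians. Nor do they decide the cases
with $k=1$ and $g\geq4$ that lie outside Theorem \ref{th:one}.

We work over $\CC$ and put $\dim\emptyset=-1$. Results of \cite{CvdG} are
quoted with the numbering of the arXiv version.
\end{section}

\begin{section}{The Gauss map and the contact loci}\label{sec:gauss}

Write $B=V/\Lambda$ with $V=\CC^g$. We take $\Xi$ symmetric and defined by the
Riemann theta function $\vt$, so that $\Xi_b$ is given by $\vt(z-b)=0$. The
gradient $\nabla\vt$ is a section of $V^\vee\otimes\Ocal_\Xi(\Xi)$ with zero
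set $\SX$. It defines the Gauss map
$$
\gamma:\Xi_{\rm reg}\to \PP(V^\vee)=\PP^{g-1}.
$$

In this section $B$ is simple. Then every subvariety of positive dimension
generates $B$, and $\gamma$ has finite fibres (\cite{CvdG}, Lemma 11.1). Put
$$
\Gamma=\{(x,b)\in B\times B:\ x,\,x-b\in \Xi_{\rm reg},\
\gamma(x)=\gamma(x-b)\}
$$
and let $\Gamma_b$ be the fibre of $\Gamma$ over $b$. If $\dim\SX<k$, the
definition in \cite{CvdG}, \S 11, amounts to
$$
N_k(B,\Xi)=\overline{\{b\neq 0:\ \dim\Gamma_b\geq k\}}.
$$
The map $\Gamma\to\PP^{g-1}$ given by $(x,b)\mapsto\gamma(x)$ has finite
fibres. So $\dim\Gamma\leq g-1$, and this gives \eqref{eq:CvdG}.

The idea of the next lemma, which is to look at the zeros and poles of the
coefficients in a relation among gradients, comes from \cite{CvdG},
Proposition 12.1.

\begin{lemma}\label{lem:chain}
Let $b_0,\ldots,b_h$ be points of $B$ such that no difference $b_i-b_j$ with
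$i\neq j$ is torsion. Let $Y\subseteq \Xi_{b_0}\cap\cdots\cap\Xi_{b_h}$ be an
irreducible closed subvariety along which the vectors $\nabla\vt(z-b_i)$ are
linearly dependent. Then $\dim\SX\geq\dim Y-h$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being clear. We may assume that
$h\geq1$, that $\dim Y\geq 1$, and that no proper subset of the gradients is
dependent at the general point of $Y$. There is then a relation
$\sum u_i\nabla\vt(z-b_i)=0$ at the generic point, unique up to a factor, and
all $u_i$ are non-zero. The quotient $u_1/u_0$ is a rational section of the
pull-back of $\Ocal_B(\Xi_{b_0}-\Xi_{b_1})$ to the normalization $Y'$ of $Y$.
This line bundle is numerically trivial. It is not trivial, because $Y$
generates $B$ and therefore ${\rm Pic}^0(B)\to{\rm Pic}(Y')$ has finite
kernel. So $u_1/u_0$ vanishes along a prime divisor of $Y'$.

Rescale the relation so that at the generic point of this divisor all $u_i$
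are regular and one of them is a unit. Then $u_1$ vanishes there. Hence $h$ of
the gradients are dependent along a subvariety of $Y$ of codimension $1$, and
we apply the induction hypothesis.
\end{proof}

We now fix notation that will be used throughout. Assume that $\dim\SX<k$ and
let $Z$ be an irreducible component of $N_k(B,\Xi)$ of dimension $m\geq 1$. A
very general point $b\in Z$ is not torsion, so $\dim\Gamma_b=k$ by Lemma
\ref{lem:chain} with $h=1$. Choose an irreducible component of
$\Gamma\cap(B\times Z)$ that dominates $Z$ and has dimension $m+k$.

Let $\tilde Z\to Z$ be a desingularization on which the conormal bundle of
$Z_{\rm reg}$ extends to a subbundle $\Ccal$ of
$V^\vee\otimes\Ocal_{\tilde Z}$. Let $T$ be a smooth projective birational
model of the chosen component that admits a morphism $\pi:T\to\tilde Z$ over
$Z$, and let $F$ be a general fibre of $\pi$. We regard $x$, $b$ and $y=x-b$ as
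morphisms from $T$ to $B$. The covector $\gamma(x)=\gamma(y)$ annihilates
$dx$ and $dy$, hence also $db$. So at the general point of $T$ we have
\begin{equation}\label{eq:conormal}
\gamma(x)\in\PP(\Ccal_b).
\end{equation}
If $Z$ has codimension $k+1$, then $\dim T=g-1$. In this case $\gamma\circ x$
is dominant, and $x$ and $y$ are generically finite maps from $T$ onto $\Xi$.
\end{section}

\begin{section}{An example for genus $g=5$}\label{sec:cubic}

Let $W\subset\PP^4$ be a smooth cubic threefold with intermediate Jacobian
$(B,\Xi)$. We recall the following facts from \cite{CG} and \cite{Be1}. The
Fano surface of lines on $W$ embeds in $B$, and $\Xi$ is the set of differences
$\ell-\ell'$ of two lines. The origin is the only singular point of $\Xi$. One
can identify $\PP(V)$ with $\PP^4$ in such a way that the projectivized tangent
plane to the Fano surface at $\ell$ is the line $\ell$ itself. Consequently, if
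$\ell$ and $\ell'$ are skew, then $\ell-\ell'$ is a smooth point of $\Xi$ and
$\gamma(\ell-\ell')$ is the hyperplane spanned by $\ell$ and $\ell'$.

\begin{proof}[Proof of Theorem \ref{th:cubic}]
The monodromy group of the family of smooth cubic threefolds has finite index
in ${\rm Sp}(10,\ZZ)$ (see \cite{Be2}). So $B$ is simple if $W$ is very
general.

Consider the quadruples $(H,\ell_1,\ell_2,\ell)$ in which $H$ is a hyperplane
with $H\cap W$ smooth, $\ell_1$ and $\ell_2$ are distinct incident lines on the
cubic surface $H\cap W$, and $\ell$ is one of the eight lines on this surface
that are skew to both. These quadruples form a finite \'etale cover of an open
set of the dual $\PP^4$. Let $R$ be a component of this cover. Put
$$
x=\ell_1-\ell,\qquad b=\ell_1-\ell_2\neq 0 .
$$
Then $x-b=\ell_2-\ell$ and $\gamma(x)=H=\gamma(x-b)$. We obtain a map
$R\to\Gamma$, and it has finite fibres because $x$ determines $H$. Let $R'$ be
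its image, which has dimension $4$, and let $Z$ be the closure of the image of
$R'$ under $(x,b)\mapsto b$.

If $H$ moves in the pencil of hyperplanes containing $\ell_1\cup\ell_2$, then
$\ell$ moves with it while $b$ stays fixed. So the fibres of $R'\to Z$ have
positive dimension and $Z\subseteq N_1(B,\Xi)$. The variety $Z$ is not a
point, since $\Xi\neq\Xi_b$ for $b\neq0$. Its very general point is therefore
not torsion, and by Lemma \ref{lem:chain} the fibre over it has dimension at
most $\dim\SX+1=1$. Thus $\dim Z=3$, and $Z$ is a component of $N_1(B,\Xi)$ by
\eqref{eq:CvdG}. Since $k=1=g-4$, neither case of Conjecture \ref{conj}
applies.
\end{proof}

\begin{remark}
The general fibre of $\gamma$ can be identified with the $72$ roots of $E_6$,
and the monodromy group is the Weyl group (see \cite{CG}, \cite{Kr}). In these
terms $Z$ is swept out by the differences of two orthogonal roots.
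\end{remark}
\end{section}

\begin{section}{The class of the contact locus}\label{sec:class}

We return to the notation of \S\ref{sec:gauss}. The equation
\begin{equation}\label{eq:u}
\nabla\vt(x)=u\,\nabla\vt(y)
\end{equation}
defines a non-zero rational section $u$ of
$x^*\Ocal(\Xi)\otimes y^*\Ocal(-\Xi)$ on $T$. Write its divisor as
$E_0-E_\infty$, with $E_0$ and $E_\infty$ effective and without common
components. For a morphism $f$ to $B$ we put $\theta_f=f^*\theta$. Then
\begin{equation}\label{eq:div}
\theta_x-\theta_y=[E_0]-[E_\infty].
\end{equation}
By \eqref{eq:u} both $x(E_0)$ and $y(E_\infty)$ lie in $\SX$. Since
$\dim E_0=m+k-1$ and $\dim\SX\leq k-1$, we have
$$
(x,\pi)_*E_0=X\times\tilde Z,\qquad (y,\pi)_*E_\infty=X'\times\tilde Z
$$
for effective cycles $X$ and $X'$ of dimension $k-1$ supported on $\SX$. They
do not depend on the birational model $T$. As $y(T)\subseteq\Xi$, each
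component $S$ of $X$ satisfies
\begin{equation}\label{eq:SZ}
S-Z\subseteq\Xi .
\end{equation}

\begin{proposition}\label{prop:class}
There is a number $c>0$ such that
$$
[X]=[X']=c\,\frac{\theta^{g-k+1}}{(g-k+1)!},\qquad
x_*[F]=c\,\frac{\theta^{g-k}}{(g-k)!}.
$$
\end{proposition}

\begin{proof}
We represent the real cohomology of $B$ by invariant forms and write $\iota_v$
for the contraction with $v\in H_1(B,\RR)$. Let $v_1,\ldots,v_{2g}$ be a basis
of $H_1(B,\RR)$, and let $\beta_1,\ldots,\beta_{2g}$ be the pull-backs to
$\tilde Z$ of the dual basis. Then
$$
\theta_x-\theta_y=\sum_i\pi^*\beta_i\wedge x^*(\iota_{v_i}\theta)-\theta_b.
$$
This class vanishes on $F$, so \eqref{eq:div} gives $[X]=[X']$.

Next take $\omega\in H^{2k-1}(B,\RR)$ and $\eta\in H^{2m-1}(\tilde Z,\RR)$, and
put $v=\sum_i(\int\beta_i\wedge\eta)\,v_i$. Multiply \eqref{eq:div} by
$x^*\omega\wedge\pi^*\eta$ and integrate. The integral over $E_0$ vanishes,
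because $\omega$ restricts to zero on $X$. On $E_\infty$ we write $x=y+b$, and
only the part of $x^*\omega$ of degree $1$ in $b$ contributes. We get
$$
\int_F x^*(\iota_v\theta\wedge\omega)=-\int_{X'}\iota_v\omega .
$$
Since $Z$ generates $B$, the $\beta_i$ are linearly independent, so every $v$
occurs. The form $[X']\wedge\omega$ has degree $2g+1$ and vanishes, so the right
hand side equals $\int_B\iota_v[X']\wedge\omega$. With $\Phi=x_*[F]$ we find
$$
\iota_v[X]=\iota_v\theta\wedge\Phi\qquad\text{for all }v .
$$

Write $\theta=\sum_j p_j\wedge q_j$ in a symplectic basis, and put
$\theta_I=\prod_{j\in I}p_j\wedge q_j$. The last relation reads
$$
\partial[X]/\partial p_j=q_j\wedge\Phi,\qquad
\partial[X]/\partial q_j=-p_j\wedge\Phi .
$$
So a monomial occurring in $[X]$ contains $p_j$ if and only if it contains
$q_j$. Hence $[X]=\sum c_I\theta_I$, where $|I|=g-k+1$. For every $j\in I$ the
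number $c_I$ is the coefficient of $\theta_{I-\{j\}}$ in $\Phi$. Thus $c_I$ is
unchanged if one element of $I$ is exchanged for another, and all $c_I$ have
the same value $c$. The form $\Phi-c\,\theta^{g-k}/(g-k)!$ is then annihilated
by all $1$-forms. As its degree is less than $2g$, it is zero. Finally $c>0$,
because $x_*F$ is a non-zero effective cycle.
\end{proof}

\begin{corollary}\label{cor:hyp}
Conjecture \ref{conj} holds for $k=g-2$.
\end{corollary}

\begin{proof}
If $N_{g-2}(B,\Xi)$ has a component of dimension $1$, then $X\neq0$ and so
$\dim\SX=g-3$. By \cite{MP} and \cite{HJ}, a principally polarized abelian
variety with this property is a hyperelliptic Jacobian. The converse is
\cite{CvdG}, Proposition 13.1.
\end{proof}
\end{section}

\begin{section}{Sums of subvarieties in the theta divisor}\label{sec:sum}

We prove Theorem \ref{th:sum} by representing a Chern class by a cycle that
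lies over $\SX$ and multiplying it with holomorphic forms. Grushevsky and
Shatsila use a Chern class and holomorphic forms in a similar way to prove a
dominance statement (\cite{GS}, Proposition 9). In our case the Chern classes
of $Y$ are unknown, and we need enough forms to eliminate them.

\begin{proof}[Proof of Theorem \ref{th:sum}]
Suppose that $\dim\SX<m-2e$; in particular $m\geq 2e$. Let $\tilde Y\to Y$ be a
desingularization on which the conormal bundle of $Y_{\rm reg}$ extends to a
subbundle $\Ccal_Y$ of $V^\vee\otimes\Ocal_{\tilde Y}$. It has rank $n+e$. Let
$\tilde X_i$ be a desingularization of $X_i$. In this proof $x$ and $y$ denote
the two natural maps $\tilde X_i\times\tilde Y\to B$, and $z=x+y$.

Since $X_i+Y\subseteq\Xi$, the gradient $\nabla\vt(z)$ is a section of
$\Ccal_Y\otimes z^*\Ocal(\Xi)$, and its zero set is $z^{-1}(\SX)$. The top
Chern class
$$
\epsilon=\sum_{j=0}^{n+e}c_{n+e-j}(\Ccal_Y)\,\theta_z^{\,j}
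$$
is represented by an algebraic cycle supported on this zero set (\cite{Fu},
\S 14.1). A holomorphic form on $B$ of degree greater than $\dim\SX$ pulls
back under $z$ to zero on each component of that cycle.

Choose linear coordinates on $V$ such that $\theta=\sum_j\theta_j$ with
$\theta_j=\sqrt{-1}\,dz_j\wedge d\bar z_j$. For $0\leq r\leq e$ put
$$
\omega_r=dz_1\wedge\cdots\wedge dz_{m-e-r}\wedge
dy_{m-e-r+1}\wedge\cdots\wedge dy_{m-e}.
$$
As $m-e-r\geq m-2e>\dim\SX$, we have
\begin{equation}\label{eq:zero}
\epsilon\wedge\omega_r=0\quad\text{in } H^*(\tilde X_i\times\tilde Y,\CC),
\qquad 0\leq r\leq e .
\end{equation}

Let $\int_X$ denote the sum of the push-forwards to $\tilde Y$, with weights
$a_i$. We compute $\int_X\exp(\theta_z)\wedge\omega_r$. We have
$[X]=c\,\theta^{g-n}/(g-n)!$ with $c>0$. So on an invariant form in $x$ and $y$
the operation $\int_X$ is $c$ times the sum, over all $J$ with $|J|=n$, of the
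coefficients of $\prod_{j\in J}\theta_j(x)$. The form
$\exp(\theta_z)\wedge\omega_r$ is a product of $g$ factors, the $j$-th of which
involves only $x_j$ and $y_j$. For each factor we record the part that is free
of $x$, plus $t$ times the coefficient of $\theta_j(x)$:
$$
\begin{array}{lll}
j\leq m-e-r: & (1+\theta_j(z))\,dz_j & \mapsto\ dy_j,\\[2pt]
m-e-r<j\leq m-e: & (1+\theta_j(z))\,dy_j & \mapsto\ (1+t)\,dy_j,\\[2pt]
j>m-e: & 1+\theta_j(z) & \mapsto\ 1+t+\theta_j(y).
\end{array}
$$
There are $n+2e$ factors of the last kind. Put
$\alpha=dy_1\wedge\cdots\wedge dy_{m-e}$, and note that
$\theta_j(y)\wedge\alpha=0$ for $j\leq m-e$. Taking the coefficient of $t^n$ in
the product and separating degrees, we obtain
$$
\int_X\frac{\theta_z^{\,n+l}}{(n+l)!}\wedge\omega_r=
c\,\binom{n+2e+r-l}{n}\,\frac{\theta_y^{\,l}}{l!}\wedge\alpha ,
\qquad 0\leq l\leq e,
$$
while the powers $\theta_z^{\,j}$ with $j<n$ give zero. Therefore
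\eqref{eq:zero} implies
$$
\sum_{l=0}^{e}\binom{n+2e+r-l}{n}\,\frac{(n+l)!}{l!}\;
c_{e-l}(\Ccal_Y)\wedge\theta_y^{\,l}\wedge\alpha=0,\qquad 0\leq r\leq e .
$$

The binomial coefficient here is the value at $(1,\ldots,1)$ of the complete
symmetric polynomial of degree $2e+r-l$ in $n+1$ variables. By the
Jacobi--Trudi formula (\cite{Mac}, I.3), the determinant of this system of
$e+1$ equations is the dimension of the representation of ${\rm GL}_{n+1}$
attached to the partition with $e+1$ parts equal to $2e$. It is non-zero
because $e\leq n$. So each of the $e+1$ classes in the sum vanishes. For $l=e$
we find $\theta_y^{\,e}\wedge\alpha=0$, whence
$$
\int_Y\theta^e\wedge\theta_1\wedge\cdots\wedge\theta_{m-e}=0 .
$$
This holds for every ordering of the coordinates. Summing over all orderings
gives $\int_Y\theta^m=0$, which is absurd.
\end{proof}
\end{section}

\begin{section}{Upper bounds for the dimension of $N_k(B,\Xi)$}
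\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $Z$ be a component of $N_k(B,\Xi)$ of dimension $m\geq1$ and put $n=k-1$.
By Proposition \ref{prop:class} the cycle $X$ is not zero. Let $S$ be one of
its components. Since $\dim S=n\geq 1$, we can choose $g-m+1$ points $s_i\in S$
no two of which differ by a torsion point. By \eqref{eq:SZ} and the symmetry of
$\Xi$ we have $Z\subseteq\Xi_{s_i}$. At a smooth point of $Z$ the gradients
$\nabla\vt(z-s_i)$ lie in the conormal space, which has dimension $g-m$. So
they are dependent along $Z$, and Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:first}
n\geq\dim\SX\geq 2m-g .
\end{equation}
This is the first bound.

Put $e=g-n-m$. By \eqref{eq:CvdG} we have $e\geq2$. We claim that
$n\geq m-2e$. If $e\leq n$, this follows from Theorem \ref{th:sum} applied to
$X$ and $Y=-Z$; the hypotheses hold by \eqref{eq:SZ} and Proposition
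\ref{prop:class}. If $e>n$, it follows from \eqref{eq:first}, because
$2m-g=m-n-e$. The inequality $n\geq m-2e$ says that $3m\leq 2g-k+1$, which is
the second bound.

For $m=g-k-1$ the two bounds read $g\leq 3k+1$ and $g\leq 2k+4$. So there is no
component of codimension $k+1$ if $g\geq 2k+5$ or $(g,k)=(8,2)$. This is what
Conjecture \ref{conj} asserts in these cases, since $k<g-3$.
\end{proof}
\end{section}

\begin{section}{Theta divisors with an ordinary double point}\label{sec:node}

In the rest of the paper $B$ is simple of dimension $g\geq5$, the set $\SX$ is
finite, and $Z$ is a component of $N_1(B,\Xi)$ of dimension $m=g-2$. The cycle
$X$ is now a $0$-cycle of degree $c$. By \eqref{eq:SZ}, each point $s$ of $X$
gives a prime divisor $s-Z$ on $\Xi$.

We use two theorems of Grothendieck (\cite{SGA2}, XI.3.14 and XII.3.6). They
imply that $\Xi$, an ample divisor of dimension at least $4$ with isolated
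singularities, is locally factorial, and that the restriction
${\rm Pic}(B)\to{\rm Pic}(\Xi)$ is bijective.

\begin{lemma}\label{lem:integral}
For $a\neq0$ the scheme $\Xi\cap\Xi_a$ is reduced and irreducible.
\end{lemma}

\begin{proof}
Otherwise it is the sum of two non-zero effective divisors on $\Xi$. Their line
bundles are restrictions of line bundles $M_1$ and $M_2$ on $B$ whose classes
add up to $\theta$. These are not numerically trivial, so they are
non-degenerate because $B$ is simple.

Since $M_1|_\Xi$ has a non-zero section, either $H^0(M_1)\neq0$ or
$H^1(M_1(-\Xi))\neq0$. By the index theorem, either the hermitian form of $M_1$
is positive definite, or that of $M_2$ has exactly one positive eigenvalue. The
same holds with the indices exchanged. So either both forms are positive
definite, or both are negative definite on some hyperplane. The first case
gives $\theta^g\geq 2\cdot g!$. In the second the two hyperplanes have a common
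non-zero vector, so $\theta$ is not positive. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}, {\rm (i)}]
Let $s$ be an ordinary double point of $\Xi$. We use the same letters for
points of $B$ and for chosen lifts to $V$. Take linear coordinates such that
$$
\vt(s+z)=\tfrac12 q(z)+f(z)+O(|z|^4),\qquad q(z)=z_1^2+\cdots+z_g^2,
$$
with $f$ a cubic form. We identify $V$ with $V^\vee$ by the corresponding
scalar product, and we let $Q\subset\PP^{g-1}$ be the quadric $q=0$.

\begin{claim}\label{cl:on}
The point $s$ occurs in $X$, and $\gamma$ maps $D=s-Z$ dominantly to $Q$.
\end{claim}

\begin{proof}[Proof of the claim]
On the blow-up of $\Xi$ at $s$, the Gauss map sends the exceptional divisor
isomorphically to $Q$. Since $x:T\to\Xi$ is generically finite and surjective,
we may choose the model $T$ so that it contains a prime divisor $G$ that
dominates this exceptional divisor. Near a general point of $G$ take
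coordinates $(\tau,\lambda)$ with $G=\{\tau=0\}$. Represent $\gamma\circ x$ by
a nowhere zero holomorphic vector $\xi=\xi_0(\lambda)+O(\tau)$. The points
$[\xi_0(\lambda)]$ fill an open subset of $Q$.

Suppose that $b$ takes a constant value $b_0$ on $G$, and write
$b=b_0+\tau^pw(\lambda)+O(\tau^{p+1})$ with $w\neq0$. The leading terms of
$\xi\cdot db=0$ give $\xi_0\cdot w=0$ and $\xi_0\cdot dw=0$, hence
$d\xi_0\cdot w=0$. So $w$ is proportional to $\xi_0$. It follows that the
projectivized tangent cone of $Z$ at $b_0$ contains $Q$. This is impossible,
since that cone has dimension $g-3$.

So $y=s-b$ is not constant on $G$, and its general value is a smooth point of
$\Xi$. There $\gamma(y)=[\xi_0]$. Hence $y(G)$ has dimension $g-2$, so $G$
dominates $Z$ and $y(G)=D$. By \eqref{eq:u} the section $u$ vanishes on $G$.
\end{proof}

Fix a general $b\in Z$ and put $v=\nabla\vt(s-b)$. Then $v\neq0$ and $q(v)=0$.
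By the implicit function theorem, the solutions $(x,u)$ of
$\nabla\vt(x)=u\nabla\vt(x-b)$ near $(s,0)$ form one smooth arc
\begin{equation}\label{eq:arc}
x(u)=s+uv+O(u^2).
\end{equation}
This arc is therefore the only branch of the curve $x(F)$ through $s$, and $u$
vanishes on it to order $1$. So $s$ has multiplicity $1$ in $X$.

If $X=s$, then $c=1$ and $x(F)$ has minimal class by Proposition
\ref{prop:class}. By the Matsusaka--Ran criterion \cite{Ran}, $(B,\Xi)$ is then
a Jacobian, so $\dim\SX\geq g-4>0$. This is excluded, so $X$ contains a second
point $s'$. Put $a=s-s'$. Then $D-a=s'-Z\subset\Xi$, and Lemma
\ref{lem:integral} gives $D=\Xi\cap\Xi_a$ as schemes.

Let $\Delta=\sum\partial^2/\partial z_i^2$. The function
$$
\Psi=-\vt^2\,\Delta\log\vt=q(\nabla\vt)-\vt\,\Delta\vt
$$
is a section of $\Ocal_B(2\Xi)$, and it vanishes on $D$ by Claim \ref{cl:on}.
So on $\Xi$ it is the product of $\vt(z-a)$ and a section of
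$\Ocal_\Xi(\Xi_{-a})$. As $a\neq0$, all such sections are multiples of
$\vt(z+a)$. Hence there are constants $\kappa$ and $\kappa'$ with
\begin{equation}\label{eq:psi}
\Psi(z)=\kappa\,\vt(z-a)\,\vt(z+a)+\kappa'\,\vt(z)^2 .
\end{equation}

\begin{claim}\label{cl:cubic}
We have $\kappa\neq0$ and $\vt(s+a)\neq0$, and $q$ divides $f$.
\end{claim}

\begin{proof}[Proof of the claim]
A direct computation gives
$$
\Psi(s+z)=\frac{2-g}{2}\,q+\Big((6-g)f-\frac12\,q\,\Delta f\Big)+O(|z|^4).
$$
By \eqref{eq:psi} this equals $\kappa\,\vt(s'+z)\,\vt(s+a+z)+O(|z|^4)$, and
$\vt(s'+z)$ vanishes to order at least $2$. So $\kappa\,\vt(s+a)\neq0$, and
$\vt(s'+z)$ is a non-zero multiple of $\frac12q+f'+O(|z|^4)$ for some cubic
form $f'$. Comparing the cubic terms we find
$$
(6-g)f\equiv(2-g)f' \pmod q .
$$
The same computation at $s'$ gives $(6-g)f'\equiv(2-g)f \pmod q$. Since
$g\neq4$ we have $(6-g)^2\neq(2-g)^2$, so $f\equiv0\pmod q$.
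\end{proof}

For $s+z\in\Xi$ we have $q(z)=-2f(z)+O(|z|^4)$, and therefore
$$
q(\nabla\vt(s+z))=q(z)+6f(z)+O(|z|^4)=4f(z)+O(|z|^4).
$$
By Claim \ref{cl:cubic} we have $f(v)=0$. So $q(\nabla\vt(x(u)))=O(u^4)$ along
the arc \eqref{eq:arc}. The arc $y(u)=x(u)-b$ lies in $\Xi$, and \eqref{eq:u}
gives $q(\nabla\vt(y(u)))=O(u^2)$. By \eqref{eq:psi} this means that
$$
\vt(y(u)-a)\,\vt(y(u)+a)=O(u^2).
$$
The function $\vt(z+a)$ does not vanish at the point $s\in D$, hence not at the
general point $y(0)=s-b$ of $D$. So $\vt(y(u)-a)=O(u^2)$. With
$v'=\nabla\vt(s'-b)$ this says that $v\cdot v'=0$. Moreover $q(v')=0$, as one
sees by evaluating \eqref{eq:psi} at $s'-b$.

Since $D=\Xi\cap\Xi_a$ is reduced, $v$ and $v'$ span the conormal plane
$\Ccal_b$. We have shown that $\PP(\Ccal_b)\subset Q$. By \eqref{eq:conormal}
the image of $\gamma\circ x$ lies in $Q$, whereas this map is dominant. This
contradiction ends the proof.
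\end{proof}

\begin{remark}
Identity \eqref{eq:psi} says that $a$ is a base point of the linear system
$\Gamma_{00}$ (compare \cite{GS}, \S2). The exceptional value $g=4$ in Claim
\ref{cl:cubic} accounts for the Jacobians of genus $4$. There $a$ is the
difference of the two trigonal pencils, one of the isolated base points found
by Welters \cite{We}.
\end{remark}
\end{section}

\begin{section}{The conjecture for $N_1(B,\Xi)$ in the Hodge general case}
\label{sec:hodge}

We keep the assumptions made at the beginning of \S\ref{sec:node}, and we
suppose that $B$ is Hodge general. Then ${\rm NS}(B)=\ZZ\theta$, and the
primitive cohomology groups $P^i\subset H^i(B,\QQ)$ are irreducible Hodge
structures. We first compute the degree of the conormal bundle of $Z$ exactly.
Then we bound it by a local analysis at a singular point of $\Xi$.

\begin{lemma}\label{lem:number}
Put $N=c\int_Z\theta^m$. Then
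$$
\int_T\theta_x^2\,\theta_b^{m-1}=\frac{(g-1)(g+4)}{6}\,N .
$$
\end{lemma}

\begin{proof}
Put $w=x+y$. On $B\times B$, with coordinates $(w,b)$, define the class $\ell$
by $\theta_{w\pm b}=\theta_w+\theta_b\pm\ell$. On $T$ we then have
$$
4\theta_x=\theta_w+\theta_b+\ell,\qquad
\ell=2(\theta_x-\theta_y)=2[E_0]-2[E_\infty].
$$
On the components of $E_0$ the map $x$ is constant, so $\theta_w=\theta_b$ and
$\ell=-2\theta_b$ there. On those of $E_\infty$ we have $\theta_w=\theta_b$ and
$\ell=2\theta_b$. So for $j\geq1$ and $i+j\leq m+1$ we obtain
\begin{equation}\label{eq:ell}
\int_T\ell^j\,\theta_w^i\,\theta_b^{m+1-i-j}=
\begin{cases}0&\text{for $j$ odd,}\\ -2^{j+1}N&\text{for $j$ even.}\end{cases}
\end{equation}

Let $L^*$ be the dual Lefschetz operator in the variable $b$. Computing in a
symplectic basis one finds $L^*\ell^j=-j(j-1)\,\ell^{j-2}\theta_w$. Moreover
$L^*(\theta_b\beta)=\theta_b\,L^*\beta+(g-i)\beta$ if $\beta$ has degree $i$
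in $b$. It follows that $L^*$ annihilates the two classes
$$
\begin{aligned}
\Pi_2&=g\,\ell^2+2\,\theta_w\theta_b,\\
\Pi_4&=(g-1)(g-2)\,\ell^4+12(g-1)\,\ell^2\theta_w\theta_b
+12\,\theta_w^2\theta_b^2 .
\end{aligned}
$$
In other words $\Pi_i\in H^i(B,\QQ)\otimes P^i$.

Recall that $m=g-2\geq3$. The Hodge structures $\theta^{m-1}P^2$ and
$\theta^{m-3}P^4$ are irreducible. They contain non-zero classes of type
$(m+1,m-1)$ and $(m+1,m-3)$ respectively, and such classes vanish on the
$m$-dimensional variety $\tilde Z$. So both Hodge structures restrict to zero
on $\tilde Z$. Hence $\Pi_2\,\theta_b^{m-1}$ and $\Pi_4\,\theta_b^{m-3}$ vanish
on $T$. Together with \eqref{eq:ell} this gives
$$
\int_T\theta_w\theta_b^m=4g\,N,\qquad
\int_T\theta_w^2\theta_b^{m-1}=\frac83(g^2-1)\,N .
$$
Since $\theta_b^{m+1}=0$ on $T$, we conclude that
$$
16\int_T\theta_x^2\theta_b^{m-1}=\Big(\frac83(g^2-1)+8g-8\Big)N
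=\frac83(g-1)(g+4)\,N .\qedhere
$$
\end{proof}

Let $C\subset\tilde Z$ be the smooth curve cut out by $m-1$ general members of
$|3\Xi|$, and put $d=\theta_b\cdot C$. By Bertini's theorem
$\Sigma=\pi^{-1}(C)$ is a smooth surface. We may assume that the image of $C$
in $B$ avoids the finite set $\SX-\SX$. Then $x$ and $y$ are not both singular
points of $\Xi$ at any point of $\Sigma$.

Fix a point $s$ of $X$ and put $D=s-Z$. For $b\in C$ the covector
$\nabla\vt(s-b)$ is a non-zero element of $\Ccal_b$. These covectors span a
line subbundle of $\Ccal|_C$ of degree $-d$. Let $\Lcal$ be the quotient. At
the general point of $C$ it is the conormal line of $D$ in $\Xi$.

\begin{proposition}\label{prop:nu}
We have $\deg\Lcal=-\nu d$, where
$$
\nu=\frac{(g+1)(g-4)}{6(g-1)} .
$$
\end{proposition}

\begin{proof}
Write the restriction of $E_0$ to $\Sigma$ as $E=\sum\mu_iR_i$ with distinct
irreducible curves $R_i$. Let $n_i\geq0$ be the degree of $R_i$ over $C$, so
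that $\sum\mu_in_i=c$. Put $H=x^*\Ocal(\Xi)\otimes\Ocal_\Sigma(-E)$.

Near a point of $\Sigma$ where $x$ is singular, $\nabla\vt(y)$ does not vanish.
So by \eqref{eq:u} the zero scheme of $\nabla\vt(x)$ on $\Sigma$ is exactly
$E$, and $H\cong y^*\Ocal(\Xi)$ in a neighbourhood of $E$. Since $x$ is
constant on $R_i$ we find
\begin{equation}\label{eq:inter}
H\cdot R_i=n_id,\qquad E\cdot R_i=-n_id,\qquad H\cdot E=cd .
\end{equation}
Proposition \ref{prop:class} gives $H\cdot F=cg-c$. From $\theta_x\cdot E=0$ we
get $\theta_x^2=H^2+H\cdot E$ on $\Sigma$, so Lemma \ref{lem:number} yields
$$
H^2=\Big(\frac{(g-1)(g+4)}{6}-1\Big)cd=\frac{(g+5)(g-2)}{6}\,cd .
$$
By \eqref{eq:conormal} the gradient defines a nowhere vanishing section of
$\pi^*\Ccal\otimes H$. The second Chern class of this bundle is therefore zero,
which means that $H^2=-\deg(\Ccal|_C)\,c(g-1)$. The formula now follows from
$\deg\Lcal=\deg(\Ccal|_C)+d$.
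\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}, {\rm (ii)}]
For $g\geq30$ we have $\nu>9/2$. By part (i) we may assume that $\Xi$ has no
ordinary double point.

The divisor $D$ on $\Xi$ is Cartier, of class $\delta\theta$ for some integer
$\delta\geq1$. The differential of its equation gives a non-zero section of the
tensor product of $\Lcal$ with a line bundle of degree $\delta d$ on $C$. So
\begin{equation}\label{eq:delta}
\delta\geq\nu>1 .
\end{equation}
In particular $D$ is not contained in an effective divisor of class $\theta$ on
$\Xi$. This has two consequences. First, $\gamma(D)$ does not lie in a
hyperplane. Second, $X$ is supported at $s$, since another point $s'$ of $X$
would give $D\subset\Xi_{s-s'}$.

Let $\rho\geq0$ be the multiplicity of $D$ in the ramification divisor of
$\gamma$. That divisor has class $K_\Xi+g\theta=(g+1)\theta$. With
\eqref{eq:delta} we get
\begin{equation}\label{eq:rho}
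\rho\,\nu\leq\rho\,\delta\leq g+1 .
\end{equation}

Consider the image in $\pi^*\Lcal\otimes H$ of the nowhere vanishing section of
$\pi^*\Ccal\otimes H$ used above. It vanishes where $\gamma(x)=\gamma(s-b)$,
and it is not identically zero because $\gamma$ has finite fibres. Write its
divisor on $\Sigma$ as $G=\sum j_iR_i+G'$, where $G'$ is effective and contains
none of the $R_i$. Using \eqref{eq:inter} we find
$$
(1-\nu)\,cd=G\cdot E\geq-d\sum j_in_i .
$$
Since $c=\sum\mu_in_i$, there is an index $i$ with $n_i>0$ such that the
numbers $j=j_i$ and $\mu=\mu_i$ satisfy
\begin{equation}\label{eq:jmu}
j\geq(\nu-1)\,\mu .
\end{equation}

A general point of $R_i$ lies over a general point of $Z$. Near it, $T$ has
local coordinates $(\tau,b)$ with $b\in Z$, in which the support of $E_0$ is
given by $\tau=0$. Write
$$
x=s+\tau^pv(b)+O(\tau^{p+1}),\qquad y=s-b+\tau^pv(b)+O(\tau^{p+1})
$$
with $v(b)\neq0$. Here $u$ has order $\mu$ in $\tau$, and
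$\gamma(y)-\gamma(s-b)$, computed in an affine chart, has order $j$.

\begin{claim}\label{cl:local}
We have $\mu\geq2p$ and $j\leq(\rho+1)p$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $M$ be the Hessian matrix of $\vt$ at $s$. It is singular, because $s$ is
not an ordinary double point. We have
$$
u\,\nabla\vt(y)=\nabla\vt(x)=M(x-s)+O(\tau^{2p}).
$$
If $\mu<2p$, the coefficient of $\tau^\mu$ shows that $\nabla\vt(s-b)$ lies in
the image of $M$. Then $\gamma(D)$ lies in a hyperplane, which we have
excluded.

For the second inequality, note that $v$ is tangent to $\Xi$ at the general
point $s-b$ of $D$. The restriction of $\gamma$ to $D$ is an immersion there.
So if $v$ is tangent to $D$, then $j=p$. If $v$ is not tangent to $D$, then
$y^*D$ has multiplicity $p$ along $\tau=0$, and the Jacobian determinant of
$y:T\to\Xi$ has order $p-1$ in $\tau$. The Jacobian determinant of
$\gamma\circ y$ then has order $p-1+\rho p$. On the other hand it has order at
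least $j-1$, because the derivative of $\gamma\circ y$ with respect to $\tau$
has that order. Hence $j\leq(\rho+1)p$.
\end{proof}

From \eqref{eq:jmu} and Claim \ref{cl:local} we get
$\rho+1\geq2(\nu-1)>7$, so $\rho\geq7$. Now \eqref{eq:rho} gives
$7(g-4)\leq6(g-1)$, that is, $g\leq22$. This contradicts $g\geq30$ and ends the
proof.
\end{proof}
\end{section}

\end{document}
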